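\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\nn}{\nonumber}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Information loss in a growth model: Dependence on the inheritance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of a complex system is usually evaluated from the distribution of its elements over states. This coarse-graining discards both the differences and the correlations between elements. We determine the amount of information lost in each way for a Yule-type growth model, in which a new element inherits the size of its parent with probability $p$ and otherwise starts from unit size. For a system of $N$ elements, the loss due to heterogeneity is extensive for all $p<1$. The loss due to correlations undergoes a transition at a point $p_c<1/2$: It is of order $\ln N$ for $0<p<p_c$ and of order $(\ln N)^{3/2}$ at $p_c$, while it is asymptotic to $AN^{\theta}/\sqrt{\ln N}$ for $p_c<p<1$ and to $A_1N/\ln N$ for $p=1$. The transition point, the exponent, and both amplitudes are obtained exactly. The results are the same in the continuous and discrete descriptions of size, and the transition leaves no trace in the stationary size distribution.
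\end{abstract}

\maketitle

\section{Introduction}

Entropy measures what a description leaves unknown, and its value therefore depends on the description chosen~\cite{Cover}. For a population of cells, firms, or cities, one seldom has access to the joint probability of the states of all members. One works instead with the distribution of a single attribute such as the size. Simple rules of growth and production explain the skew shapes of such distributions~\cite{Goh2010,Biro}, but leave open how much of the joint probability the distribution retains.

Goh, Choi, Choi, and Yoon~\cite{Goh2016} addressed this question by comparing the fine-grained entropy $S_P$ of the configuration with the coarse-grained entropy $S_f$ of the size distribution. For independent elements produced in uniform size, they found that heterogeneity alone causes a loss of information. They obtained the stationary fine-grained entropy up to an additive constant and left the quantification of the loss as an open problem. They also named correlations as the other source of loss, although the elements in their models are uncorrelated.

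Several related results are available. Entropy balances have been derived for branching processes with resetting, at the level of the one-body distribution~\cite{Genthon}. The separation of an entropy deficit into a heterogeneity part and a correlation part is standard~\cite{Watanabe,Lin}, and has been applied to developing tissues~\cite{Brueckner}. In multitype branching processes and urn models, fluctuations of a given observable become anomalous when the relaxation rate falls below half the birth rate~\cite{Kesten,Janson}, and such theorems extend to infinitely many types~\cite{JMV}. The random profile of a branching random walk is described by additive martingales~\cite{Biggins,Chauvin}. To our knowledge, however, the joint entropy of all the sizes has not been determined for a growth model with inheritance.

Here we quantify both parts of the loss in a model which interpolates between the uniform size production and the self-size production of Ref.~\cite{Goh2010}. We find that the correlation part changes from logarithmic to power-law growth in the number of elements at a sharp threshold of inheritance. This threshold lies strictly below the familiar one for urns, so that there is a range of parameters in which every bounded observable has fluctuations of normal size while the correlations carry a power-law amount of information. The results, collected in Eqs.~\eqref{eq:mainh} and \eqref{eq:main}, are derived analytically and involve no closure approximation.

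The paper is divided into five sections. Section~II gives bounds on the loss for a general master equation with production. In Sec.~III we introduce the growth model, state the results, and analyze the size distribution and its fluctuations. The correlation part is evaluated in Sec.~IV, and Sec.~V contains a summary.

\section{Two sources of information loss}

Suppose that elements are born at prescribed times $0=t_1<t_2<\cdots$, and let $N=N(t)$ be the number born up to time $t$. Element $i$ has a state $k_i$ in a countable set. Once born, the elements evolve independently under a common master equation, which carries a distribution $g$ into $g\mathcal{T}_a$ in time $a$. Correlations enter through production: The initial state of element $i\ge2$ is drawn from a distribution $\hat g_i$, which may depend on the past. We write $\mathcal{F}_s$ for the history up to time $s$, $\langle\cdot\rangle$ for the average, and $g_i=\langle\hat g_i\rangle$.

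Let $P$ be the joint distribution of $k_1(t),\dots,k_N(t)$, with marginals $P_i$. The empirical distribution and its mean are
\begin{equation}
\hat f_t(k)=\frac1N\sum_{i=1}^N\delta_{k_i(t),k},\qquad f_t=\langle\hat f_t\rangle=\frac1N\sum_{i=1}^NP_i .
\end{equation}
With $S(\cdot)$ the Shannon entropy, the two entropies of Ref.~\cite{Goh2016} are $S_P=S(P)$ and $S_f=S(f_t)$, which we assume to be finite. The information loss splits into two nonnegative parts, $NS_f-S_P=\Delta_h+\Delta_c$, where
\begin{equation}
\Delta_h=NS_f-\sum_iS(P_i)=\sum_iD(P_i\|f_t),\qquad
\Delta_c=\sum_iS(P_i)-S_P=D\Big(P\,\Big\|\prod_iP_i\Big),
\end{equation}
and $D$ is the relative entropy. The heterogeneity part $\Delta_h$ involves only one-body distributions. The correlation part $\Delta_c$, also called the total correlation~\cite{Watanabe}, involves the whole of $P$. We now bound it from both sides by fluctuations of one-body quantities.

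The chain rule expresses $\Delta_c$ as a sum of mutual informations:
\begin{equation}
\label{eq:chain}
\Delta_c=\sum_{i=2}^NI_i,\qquad I_i\equiv I\big(k_i(t);\,k_1(t),\dots,k_{i-1}(t)\big).
\end{equation}
Given the history $\mathcal{F}_{t_i^-}$ just before its birth, element $i$ has the distribution $\hat g_i\mathcal{T}_{t-t_i}$ at time $t$ and is independent of all older elements. The data-processing inequality~\cite{Cover} thus gives $I_i\le I(k_i(t);\mathcal{F}_{t_i^-})$, or
\begin{equation}
\label{eq:upper}
\Delta_c\le\sum_{i=2}^N\big\langle D(\hat g_i\mathcal{T}_{t-t_i}\|g_i\mathcal{T}_{t-t_i})\big\rangle .
\end{equation}

For the lower bound we use the method of types~\cite{Cover}. Let $Q=\prod_iP_i$, let $u$ be a possible value of $\hat f_t$, and put $w=u/f_t$. The product $\prod_iw(k_i)$ equals $e^{ND(u\|f_t)}$ whenever $\hat f_t=u$. By the inequality of arithmetic and geometric means, its average under $Q$ is at most $[\sum_kf_t(k)w(k)]^N=1$. Hence $Q(\hat f_t=u)\le e^{-ND(u\|f_t)}$. Applying data processing to the map from the configuration to $\hat f_t$, we obtain
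\begin{equation}
\label{eq:lower}
\Delta_c\ge N\big\langle D(\hat f_t\|f_t)\big\rangle-H_t ,
\end{equation}
where $H_t$ is the joint entropy of the occupation numbers $N\hat f_t(k)$.

\section{Correlated elements: Application to growth model}

Each element now has a size $x=(1+b)^k$ with $b>0$, and its level $k=0,1,\dots$ increases by one at rate $\lambda>0$. The first element starts at level $0$. Every later element chooses a parent uniformly among the existing ones. It starts at the current level of the parent with probability $p$, and at level $0$ otherwise. The case $p=0$ is the uniform size production of Ref.~\cite{Goh2016}, and $p=1$ is self-size production. For the birth times we assume only that
\begin{equation}
N(t)e^{-rt}\to N_0\qquad(t\to\infty)
\end{equation}
with $r>0$ and $0<N_0<\infty$. This covers $t_n=r^{-1}\ln n$, as well as almost every realization of the Yule process in which each element reproduces at rate $r$. As in Ref.~\cite{Goh2016}, the birth times are regarded as known. The configuration records the sizes only, and not the identity of the parents.

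We write $F\lesssim F'$ if $F\le CF'$ for a constant $C$, $F\asymp F'$ if both $F\lesssim F'$ and $F'\lesssim F$, and $F\sim F'$ if $F/F'\to1$. The positive constants $C$ and $c$ may depend on $\lambda$, $r$, $p$, and the sequence of birth times. The parameters that appear in the results are
\begin{equation}
\mu=\frac{\lambda}{r},\qquad \beta=(1-p)r,\qquad q=\frac{\lambda}{\lambda+\beta},\qquad z=q^{-1/2},
\end{equation}
and the exponent
\begin{equation}
\label{eq:theta}
\theta=2p-1+2\mu(z-1)=p-\big(\sqrt{\mu+1-p}-\sqrt\mu\big)^2 .
\end{equation}
Since $d\theta/dp=2-1/z>0$, the exponent increases from a negative value at $p=0$ to unity at $p=1$. It vanishes when $4\mu p=(1-2p)^2$ with $p<1/2$, that is, at
\begin{equation}
\label{eq:pc}
p_c=\frac12\Big(1+\mu-\sqrt{\mu^2+2\mu}\Big).
\end{equation}
We shall prove that, as $t\to\infty$,
\begin{equation}
\label{eq:mainh}
\Delta_h\sim JN\quad(0\le p<1),\qquad \Delta_h=0\quad(p=1),
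\end{equation}
and
\begin{equation}
\label{eq:main}
\Delta_c\;
\begin{cases}
=0, & p=0,\\
\asymp\ln N, & 0<p<p_c,\\
\asymp(\ln N)^{3/2}, & p=p_c,\\
\sim AN^{\theta}/\sqrt{\ln N}, & p_c<p<1,\\
\sim A_1N/\ln N, & p=1.
\end{cases}
\end{equation}
The positive constants $J$, $A$, and $A_1$ are given in Eqs.~\eqref{eq:J}, \eqref{eq:A}, and \eqref{eq:A1}.

It suffices to work in the discrete description. To pass to the continuous one, Ref.~\cite{Goh2016} spreads the probability of level $k$ over a cell of length $\ell_k=(1+b)^{k+1/2}-(1+b)^{k-1/2}$. This adds the same quantity $N\sum_kf_t(k)\ln\ell_k$ to each of $NS_f$, $\sum_iS(P_i)$, and $S_P$. Both parts of the loss are therefore unchanged, and neither depends on $b$.

In this model $\mathcal{T}_a$ is convolution with the Poisson distribution $\Pi_a(k)=e^{-\lambda a}(\lambda a)^k/k!$, and $\hat g_i=p\hat f_{t_i^-}+(1-p)e_0$, where $e_0$ is the unit mass at level $0$. The central quantity is
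\begin{equation}
G(s,a)=\big\langle D(\hat f_s*\Pi_a\|f_s*\Pi_a)\big\rangle ,
\end{equation}
which is nonincreasing in $a$ by data processing and is at most $S(f_s)$. All the estimates below apply equally at a time $s=t_i^-$ just before a birth.

Every level at time $t$ is stochastically dominated by $\Pi_t$, so the mean occupation number of level $k$ obeys $m_k\le Ne^{\lambda t}2^{-k}$. The entropy of an occupation number is at most $\ln(N+1)$. When $m_k\le1$ it is also at most $C\sqrt{m_k}$, because the geometric distribution maximizes the entropy at given mean. Summation over $k$ gives $H_t=O(t^2)$. Equations~\eqref{eq:upper} and \eqref{eq:lower}, together with the joint convexity of $D$, then yield
\begin{equation}
\label{eq:sandwich}
NG(t,0)-O(t^2)\le\Delta_c\le p\sum_{i=2}^NG(t_i^-,t-t_i).
\end{equation}
In particular, $\Delta_c=0$ for $p=0$.

\subsection{Size distribution and heterogeneity}

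At the birth of element $n$, the empirical distribution $\hat f$ changes on average into $[1-(1-p)/n]\hat f+(1-p)e_0/n$. For $u\le s$ we thus have
\begin{equation}
\label{eq:mean}
\langle\hat f_s|\mathcal{F}_u\rangle=\rho(u,s)\,\hat f_u*\Pi_{s-u}+\sum_{u<t_n\le s}\frac{1-p}{n}\rho(t_n,s)\,\Pi_{s-t_n},
\qquad
\rho(u,s)=\prod_{u<t_n\le s}\Big(1-\frac{1-p}{n}\Big).
\end{equation}
Since $\ln\rho(u,s)=-(1-p)\ln[N(s)/N(u)]+O(1/N(u))$, we have $\rho(u,s)\asymp e^{-\beta(s-u)}$. Moreover, $e^{\beta(s-u)}\rho(u,s)\to1$ as $u\to\infty$, uniformly in $s\ge u$. For $p=1$, Eq.~\eqref{eq:mean} gives $f_t=P_i=\Pi_t$, and hence $\Delta_h=0$.

Let now $p<1$. Equation~\eqref{eq:mean} with $u=0$ represents $f_s$ as the average of $\Pi_\tau$ over a random time $\tau\le s$ with $\Prob(\tau\ge a)=\rho(s-a,s)$. Let $\sigma_k$ and $\sigma_k'$ be the times of the $k$th event in Poisson processes of rates $\lambda$ and $\lambda+\beta$, respectively. Comparing their densities, we find
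\begin{equation}
\sum_{j\ge k}f_s(j)=\big\langle\rho(s-\sigma_k,s)\,1_{\sigma_k\le s}\big\rangle
=q^k\big\langle e^{\beta\sigma_k'}\rho(s-\sigma_k',s)\,1_{\sigma_k'\le s}\big\rangle .
\end{equation}
As $\sum_{k\ge0}\Prob(\sigma_k'\le s)=1+(\lambda+\beta)s$, it follows that
\begin{equation}
\label{eq:fbound}
f_s(k)\lesssim q^k,\qquad \sum_kq^{-k}f_s(k)\lesssim1+s .
\end{equation}
For any fixed $\kappa<\lambda+\beta$, we have $s-\sigma_k'\to\infty$ in probability, uniformly in $k\le\kappa s+1$. Taking the difference of successive tails, we therefore obtain
\begin{equation}
\label{eq:fasym}
f_s(k)\sim f_*(k)\equiv(1-q)q^k\qquad\text{uniformly in }k\le\kappa s .
\end{equation}
This is the stationary power law of Refs.~\cite{Goh2010,Goh2016}, with $r$ replaced by $\beta$.

An element $i\ge2$ of age $a$ has the distribution $P_i=[pf_{t_i^-}+(1-p)e_0]*\Pi_a$. By Eqs.~\eqref{eq:fbound} and \eqref{eq:fasym} and dominated convergence, its entropy converges as $t\to\infty$, uniformly for bounded $a$, and likewise $S_f\to S(f_*)$. The distribution of ages tends to $re^{-ra}da$, with tails bounded by $Ce^{-ra}$. Since $P_i$ has mean at most $C+\lambda a$, we also have $S(P_i)\le C+\ln(1+a)$. Consequently, $\Delta_h/N$ tends to
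\begin{equation}
\label{eq:J}
J=S(f_*)-\int_0^\infty da\,re^{-ra}\,S\big([pf_*+(1-p)e_0]*\Pi_a\big).
\end{equation}
The distributions under the integral depend on $a$ and average to $f_*$, so $J>0$ by strict concavity. This proves Eq.~\eqref{eq:mainh}.

For $p=0$, we insert $S(\Pi_a)=\lambda a-\lambda a\ln(\lambda a)+\sum_k\Pi_a(k)\ln k!$ and use $\sum_kf_*(k)\ln k!=\sum_{k\ge2}q^k\ln k$, to find
\begin{equation}
J=(1+\mu)\ln(1+\mu)-\gamma_E\,\mu-\sum_{k\ge2}q^k\ln k ,
\end{equation}
where $\gamma_E$ is Euler's constant. This is the full loss per element in the model of Ref.~\cite{Goh2016}. It coincides with the known mutual information of a Poisson channel with exponential input~\cite{Martinez}.

\subsection{Fluctuations of the size distribution}

Put $\xi_s=\hat f_s-f_s$. For fixed $s$, $a$, and $k$, the process $u\mapsto\langle(\hat f_s*\Pi_a)(k)|\mathcal{F}_u\rangle$ is a bounded martingale of finite variation, which jumps at growth events and at births. By Eq.~\eqref{eq:mean}, its increment over $(s_0,s]$ is the value at $k$ of $[\xi_s-\rho(s_0,s)\xi_{s_0}*\Pi_{s-s_0}]*\Pi_a$. The variance of this increment is the mean sum of the squared jumps:
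\begin{align}
\label{eq:var}
v_{s_0}(k)={}&\int_{s_0}^sdu\,\frac{\lambda\rho(u,s)^2}{N(u)}\sum_jf_u(j)\big[\Pi_{a+s-u}(k-j-1)-\Pi_{a+s-u}(k-j)\big]^2\nn\\
&+\sum_{s_0<t_n\le s}\frac{\rho(t_n,s)^2}{n^2}\big\langle\Var_{j\sim\hat g_n}\Pi_{a+s-t_n}(k-j)\big\rangle .
\end{align}
Since $\xi_0=0$, the quantity $v_0(k)$ is the variance of $(\hat f_s*\Pi_a)(k)$.

To bound Eq.~\eqref{eq:var}, we group the times into unit intervals $m-1\le s-u<m$. In the $m$th interval we have $\Pi_{a+s-u}\le e^\lambda\Pi_{a+m}$, and the weights $\lambda\rho^2du/N(u)$ and $\rho^2/n^2$ add up to at most $Ce^{(r-2\beta)m}/N(s)$. We bound the squared difference by the sum of the squares, and the variance by the second moment. For $p<1$, Eq.~\eqref{eq:fbound} then gives
\begin{equation}
\label{eq:varup}
v_{s_0}(k)\lesssim\frac1{N(s)}\sum_{m=1}^{\lceil s-s_0\rceil}e^{(r-2\beta)m}\sum_jF_m(j)\,\Pi_{a+m}(k-j)^2 .
\end{equation}
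Here $F_m(j)$ is a weighted average of $f_u(j)+f_u(j-1)$ and $g_n(j)$ over the $m$th interval, so that $F_m(j)\lesssim q^j$ and $\sum_jq^{-j}F_m(j)\lesssim2+s-m$.

The natural norm for the problem is $\|F\|^2=\sum_kq^{-k}F(k)^2$. From $z^k\Pi_w(k)=e^{\lambda(z-1)w}\Pi_{zw}(k)$ and Stirling's formula, we have
\begin{equation}
\label{eq:norm}
\|\Pi_w\|^2=e^{2\lambda(z-1)w}\sum_k\Pi_{zw}(k)^2\sim\frac{e^{2\lambda(z-1)w}}{\sqrt{4\pi\lambda zw}}\qquad(w\to\infty),
\end{equation}
the sum being carried by the levels $k=\lambda zw+O(\sqrt w)$. The exponent $\theta$ arises from combining Eqs.~\eqref{eq:varup} and \eqref{eq:norm}, since $r-2\beta+2\lambda(z-1)=\theta r$.

We also need a fourth moment. For a function $\mathcal{O}$ with $|\mathcal{O}|\le1$, consider the martingale ending in $\sum_k\mathcal{O}(k)\xi_s(k)$. Its jumps in the $m$th interval are at most $2\rho(u,s)/N(u)\lesssim e^{-rs+prm}$. Their number is a constant plus a Poisson variable, and has root mean square at most $Ce^{r(s-m)}$. By Minkowski's inequality, the sum of the squared jumps has root mean square at most $Ce^{-rs}\sum_me^{(2p-1)rm}$. The Burkholder--Davis--Gundy inequality~\cite{Kallenberg} bounds the fourth moment of a martingale started at zero by a constant times the second moment of its quadratic variation. Hence
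\begin{equation}
\label{eq:fourth}
\Big\langle\Big[\sum_k\mathcal{O}(k)\xi_s(k)\Big]^4\Big\rangle\lesssim N(s)^{-2}\qquad(p<1/2).
\end{equation}

\subsection{Relation between fluctuations and entropy}

With $R=f_s*\Pi_a$ and $X=(\xi_s*\Pi_a)/R\ge-1$, we may write
\begin{equation}
\label{eq:Gphi}
G(s,a)=\sum_kR(k)\langle\phi(X(k))\rangle,\qquad \phi(X)=(1+X)\ln(1+X)-X .
\end{equation}
We have $0\le\phi(X)\le X^2$ and $|\phi(X)-X^2/2|\le\psi(X)\equiv X^2\min(|X|,1)$. Separating the cases $|X|\le2|Y|$ and $|X|>2|Y|$ shows that $\psi(X)\le8\psi(Y)+4(X-Y)^2$ for any $Y$. Therefore, for any family of measures and functions,
\begin{equation}
\label{eq:quad}
\int(X-Y)^2+\int\psi(Y)=o\Big(\int Y^2\Big)\quad\Longrightarrow\quad\int\phi(X)\sim\frac12\int Y^2 .
\end{equation}

High levels are treated separately. Because $(\hat f_s*\Pi_a)(k)\le1$, the $k$th term of Eq.~\eqref{eq:Gphi} is at most $-R(k)\ln R(k)$. For $p<1$, we fix $\kappa$ such that
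\begin{equation}
\lambda z<\kappa<\lambda z^2=\lambda+\beta,\qquad \kappa\ln(1/q)>2\lambda z(z-1)=(1-\theta)r ,
\end{equation}
which is possible since $z\ln z>z-1$, and set $K=\lfloor\kappa s\rfloor$. Equation~\eqref{eq:fbound} gives $R(k)\lesssim e^{\beta a}q^k$. There is thus an $\epsilon>0$ such that, for large $s$ and $a\le\epsilon s$,
\begin{equation}
\label{eq:tail}
N(s)\sum_{k>K}R(k)\langle\phi(X(k))\rangle\lesssim N(s)\,s\,e^{\beta a}q^K\lesssim e^{\theta rs-\epsilon s}.
\end{equation}
On the remaining levels, Eq.~\eqref{eq:fasym} yields
\begin{equation}
\label{eq:R}
R(k)\sim(1-q)q^kB_a(k),\qquad B_a(k)=\sum_{l\le k}q^{-l}\Pi_a(l)\qquad(k\le K),
\end{equation}
uniformly in $k$ and $a$. The factor $B_a(k)$ increases with $k$ from $e^{-\lambda a}$ to $e^{\beta a}$.

\section{Time evolution of the correlation part}

\subsection{Growth with weak inheritance}

We first take $0<p\le p_c$, so that $\theta\le0$ and $p<1/2$. Let $\chi(t)=t$ for $\theta<0$ and $\chi(t)=t^{3/2}$ for $\theta=0$. Our aim is to show that $\Delta_c\asymp\chi(t)$.

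We begin with the upper bound. For large $s$ and $a\le\epsilon s$, the inequality $\phi(X)\le X^2$ and Eqs.~\eqref{eq:varup}, \eqref{eq:tail}, and \eqref{eq:R} give
\begin{equation}
\label{eq:weak}
N(s)G(s,a)\lesssim1+\sum_{k\le K}\frac1{B_a(k)}\sum_{m=1}^{\lceil s\rceil}e^{(r-2\beta)m}\sum_{l\le k}q^{-l}\Pi_{a+m}(l)^2 .
\end{equation}
The function $h(\zeta)=2\zeta\ln z-\zeta\ln\zeta+\zeta-1$ satisfies $h(z)>2(z-1)$. We fix $\zeta\in(1,z)$ with $h(\zeta)>2(z-1)$, and split the sum over $k$ at $\zeta\lambda a$.

For $l\le k<\zeta\lambda a$, we have $\Pi_{a+m}(l)=\Pi_a(l)e^{-\lambda m}(1+m/a)^l\le\Pi_a(l)e^{\lambda(\zeta-1)m}$. The sum over $m$ is then bounded by a convergent geometric series, because $r-2\beta+2\lambda(\zeta-1)<\theta r\le0$. Furthermore,
\begin{equation}
\frac{q^{-l}\Pi_a(l)}{B_a(k)}\le\frac{q^{-l}\Pi_a(l)}{q^{-k}\Pi_a(k)}=\prod_{j=l+1}^k\frac{qj}{\lambda a}\le(q\zeta)^{k-l}
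\end{equation}
with $q\zeta<1$. These levels thus contribute at most $C\sum_l\Pi_a(l)\sum_{k\ge l}(q\zeta)^{k-l}\lesssim1$ to Eq.~\eqref{eq:weak}.

For $k\ge\zeta\lambda a$, we keep only the term $l=\lfloor\zeta\lambda a\rfloor$ in $B_a(k)$. Stirling's formula gives $B_a(k)\gtrsim(1+a)^{-1/2}e^{\lambda ah(\zeta)}$. The sum over $l$ in Eq.~\eqref{eq:weak} is at most $\|\Pi_{a+m}\|^2$. By Eq.~\eqref{eq:norm} and the choice of $\zeta$, these levels contribute at most
\begin{equation}
Cs\,e^{-ca}\sum_{m=1}^{\lceil s\rceil}\frac{e^{\theta rm}}{\sqrt m}\lesssim\chi(s)e^{-ca}.
\end{equation}
We conclude that $N(s)G(s,a)\lesssim1+\chi(s)e^{-ca}$. This extends to $a>\epsilon s$ since $G(s,a)\le G(s,\epsilon s)$ there, and to bounded $s$ since $G\le S(f_s)$. The sum of $1/(i-1)$ over the births in any unit time interval is bounded. Equation~\eqref{eq:sandwich} therefore gives
\begin{equation}
\Delta_c\lesssim\sum_{i=2}^N\frac{1+\chi(t)e^{-c(t-t_i)}}{i-1}\lesssim\chi(t).
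\end{equation}

The lower bound in Eq.~\eqref{eq:sandwich} is of no use in this regime, and we return to Eq.~\eqref{eq:chain}. Consider an element $i$ of age $a=t-t_i\le1$, and put $s=t_i^-$ and $\eta=\xi_s*\Pi_a$. Let $\nu$ be the empirical distribution of the elements $1,\dots,i-1$ at time $t$, and let $d=\nu-\langle\nu\rangle$. Given $\mathcal{F}_s$, the levels of the elements $1,\dots,i$ at time $t$ are independent, the mean of $d$ is $\eta$, and $k_i(t)$ has the distribution $P_i+p\eta$. Both $P_i(k)$ and $\langle\nu(k)\rangle$ are at most $Cq^k$. Conditional independence and Eq.~\eqref{eq:fourth} then give
\begin{equation}
\label{eq:moments}
\langle\eta(k)d(k)\rangle=v_0(k),\qquad
\langle d(k)^2\rangle\le v_0(k)+\frac{Cq^k}{N},\qquad
\langle|\eta(k)|\,d(k)^2\rangle\lesssim N^{-3/2}.
\end{equation}
In the last bound we used H\"older's inequality and the fact that $d(k)-\eta(k)$ is conditionally an average of $i-1$ independent centered variables bounded by one.

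Choose $L=\lfloor c_1t\rfloor$, with $c_1>0$ so small that $q^{-2L}\le\sqrt N$ and $L\le\kappa s/2$ for large $t$. Define $U=\delta\,q^{-k}d(k)1_{k\le L}$, evaluated at $k=k_i(t)$. Since $d(k)\ge-Cq^k$, we have $U\ge-1/2$ for a sufficiently small constant $\delta>0$. The function $1+U$ has mean one when $k_i(t)$ and the older elements are sampled independently. The nonnegativity of relative entropy thus implies the variational bound $I_i\ge\langle\ln(1+U)\rangle$. Using $\ln(1+U)\ge U-U^2$ and Eq.~\eqref{eq:moments}, we obtain
\begin{equation}
\label{eq:Ii}
I_i\ge(p\delta-C\delta^2)\sum_{k\le L}q^{-k}v_0(k)-C\delta^2\frac tN .
\end{equation}

To bound $v_0(k)$ from below for $L/2\le k\le L$, we keep only the first term of Eq.~\eqref{eq:var}. We restrict it to $2\le w\le c_2t$, where $w=a+s-u$. Here $c_2>0$ is so small that $u\ge s/2$ and $\lambda zw+\sqrt w\le L/2$ throughout this range. Equation~\eqref{eq:fasym} then gives $f_u(j)\gtrsim q^j$ for $j\le L$. With $l=k-j$, the squared difference in Eq.~\eqref{eq:var} equals $\Pi_w(l)^2[l/(\lambda w)-1]^2$. There are at least $\sqrt w/2$ integers $l$ between $\lambda zw$ and $\lambda zw+\sqrt w$. For each of them, $l/(\lambda w)-1\ge z-1$ and $q^{-l}\Pi_w(l)^2\gtrsim e^{2\lambda(z-1)w}/w$. It follows that
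\begin{equation}
\sum_{k\le L}q^{-k}v_0(k)\gtrsim\frac LN\int_2^{c_2t}dw\,\frac{e^{\theta rw}}{\sqrt w}\gtrsim\frac{\chi(t)}N .
\end{equation}
The constant here is independent of $\delta$, so Eq.~\eqref{eq:Ii} with small $\delta$ gives $I_i\gtrsim\chi(t)/N$. A positive fraction of the elements have age at most one, and hence $\Delta_c\gtrsim\chi(t)$. As $\ln N\sim rt$, the second and third lines of Eq.~\eqref{eq:main} are proved.

\subsection{Growth with strong inheritance}

We next take $p_c<p<1$, so that $\theta>0$. In this regime the fluctuations are governed by a single random amplitude, which is fixed early in the history of the system. We identify it through an additive martingale and Fourier analysis, as is done for profiles of branching random walks~\cite{Biggins,Chauvin}. Let $\tilde\xi_s(y)=\sum_ky^k\xi_s(k)$ and $\rho_s=\rho(0,s)\sim N(s)^{p-1}/\Gamma(1+p)$. By Eq.~\eqref{eq:mean},
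\begin{equation}
W_s=\rho_s^{-1}e^{-\lambda(z-1)s}\,\tilde\xi_s(z)
\end{equation}
is a martingale.

Its variance follows from that of $Z=\sum_iz^{k_i}$, since $\tilde\xi_s(z)=(Z-\langle Z\rangle)/N(s)$. Between births,
\begin{equation}
\frac{d}{ds}\Var Z=2\lambda(z-1)\Var Z+\lambda(z-1)^2N(s)\sum_kq^{-k}f_s(k).
\end{equation}
At the birth of element $n$, the new term of $Z$ has covariance $p\Var Z/(n-1)$ with the old sum. Hence $\Var Z$ is replaced by $[1+2p/(n-1)]\Var Z+\Var_{g_n}(z^k)$. Solving this linear recursion, we find that $N(s)^{-2p}e^{-2\lambda(z-1)s}\Var Z$ tends to
\begin{align}
\label{eq:V}
V={}&\lambda(z-1)^2\int_0^\infty du\,\frac{\Gamma(N(u)+1)}{\Gamma(N(u)+2p)}\,e^{-2\lambda(z-1)u}\sum_kq^{-k}f_u(k)\nn\\
&+\sum_{n\ge2}\frac{\Gamma(n)}{\Gamma(n+2p)}\,e^{-2\lambda(z-1)t_n}\,\Var_{g_n}(z^k).
\end{align}
Every quantity here is given explicitly by Eq.~\eqref{eq:mean}. By Eq.~\eqref{eq:fbound}, both terms are at most $C\int_0^\infty(1+u)e^{-\theta ru}du$, so $0<V<\infty$. Therefore $W_s$ converges in mean square to a limit $W$, and $\rho_s^2\langle W^2\rangle\sim VN(s)^{2p-2}$.

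We claim that
\begin{equation}
\label{eq:profile}
\big\langle\|\xi_s-\rho_sW\Pi_s\|^2\big\rangle=o\big(\rho_s^2\|\Pi_s\|^2\big),
\end{equation}
where $\rho_s^2\|\Pi_s\|^2\asymp e^{(\theta-1)rs}/\sqrt s$. To show this, fix $s_0\ge1$. Summing Eq.~\eqref{eq:varup} with weight $q^{-k}$ at $a=0$, and using $s/m\le2+s-m$, we get
\begin{equation}
\label{eq:late}
\big\langle\|\xi_s-\rho(s_0,s)\xi_{s_0}*\Pi_{s-s_0}\|^2\big\rangle
\lesssim\rho_s^2\|\Pi_s\|^2\sum_{m=1}^{\lceil s-s_0\rceil}(2+s-m)^{3/2}e^{-\theta r(s-m)} .
\end{equation}
The last sum tends to zero as $s_0\to\infty$, uniformly in $s$. Next, Parseval's identity on the circle $y=ze^{i\omega}$ reads
\begin{equation}
\label{eq:early}
\big\langle\|\xi_{s_0}*\Pi_{s-s_0}-\rho_{s_0}W_{s_0}\Pi_s\|^2\big\rangle
=\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\,e^{2\lambda(s-s_0)(z\cos\omega-1)}
\big\langle|\tilde\xi_{s_0}(y)-e^{\lambda s_0(y-z)}\tilde\xi_{s_0}(z)|^2\big\rangle .
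\end{equation}
The average on the right is continuous in $\omega$, because $\sum_kz^k\hat f_{s_0}(k)$ has a finite second moment, and it vanishes at $\omega=0$. The exponential weight has total mass $\|\Pi_{s-s_0}\|^2$ and concentrates at $\omega=0$ as $s\to\infty$. Thus Eq.~\eqref{eq:early} is $o(\|\Pi_s\|^2)$ at fixed $s_0$. We combine this with Eq.~\eqref{eq:late} and $\rho(s_0,s)\rho_{s_0}=\rho_s$, and let first $s$ and then $s_0$ tend to infinity. Since $W_{s_0}\to W$ in mean square, Eq.~\eqref{eq:profile} follows.

Now let $a$ range over a fixed interval $[0,a_0]$. We apply Eq.~\eqref{eq:quad} with $\int(\cdot)=\sum_{k\le K}R(k)\langle\cdot\rangle$ and $Y=\rho_sW\Pi_{s+a}/R$. By Eq.~\eqref{eq:R}, $R(k)\gtrsim q^k$ for all $k\le K$, and $R(k)\sim(1-q)q^ke^{\beta a}$ for $\sqrt s\le k\le K$. The latter range carries the sum in Eq.~\eqref{eq:norm}, because $\kappa>\lambda z$. Hence
\begin{equation}
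\int Y^2\sim\frac{VN(s)^{2p-2}\|\Pi_{s+a}\|^2}{(1-q)e^{\beta a}} .
\end{equation}
Young's inequality gives $\|F*\Pi_a\|\le e^{\lambda(z-1)a}\|F\|$, so Eq.~\eqref{eq:profile} implies $\int(X-Y)^2=o(\int Y^2)$. In addition,
\begin{equation}
|Y(k)|\lesssim|W|\,e^{-\beta s}q^{-k}\Pi_{s+a}(k)=|W|\,e^{\beta a}\,\Pi_{z^2(s+a)}(k)\lesssim\frac{|W|}{\sqrt s},
\end{equation}
so $\int\psi(Y)=o(\int Y^2)$ by dominated convergence. The levels above $K$ are negligible by Eq.~\eqref{eq:tail}. Using $\beta-2\lambda(z-1)=(p-\theta)r$, we arrive at
\begin{equation}
\label{eq:Gstrong}
N(s)G(s,a)\sim\Lambda(s)\,e^{-(p-\theta)ra},\qquad
\Lambda(s)=\frac{VN_0^{2p-1}}{2(1-q)}\,\frac{e^{\theta rs}}{\sqrt{4\pi\lambda zs}},
\end{equation}
uniformly for $0\le a\le a_0$.

The lower bound in Eq.~\eqref{eq:sandwich} is thus asymptotic to $\Lambda(t)$. In the upper bound, the sum of $1/(i-1)$ over the births in a late time interval tends to $r$ times its length. The elements of age at most $a_0$ therefore contribute
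\begin{equation}
[1+o(1)]\,\Lambda(t)\int_0^{a_0}da\,pr\,e^{-\theta ra}e^{-(p-\theta)ra}\le[1+o(1)]\,\Lambda(t).
\end{equation}
For the older elements we use $N(s)G(s,a)\le N(s)G(s,0)\lesssim e^{\theta rs}/\sqrt{1+s}$. Their total contribution is at most $Ce^{-\theta ra_0}\Lambda(t)$ for large $t$, with $C$ independent of $a_0$. Letting $a_0\to\infty$, we see that the two bounds coincide to leading order. Hence $\Delta_c\sim\Lambda(t)$, which is the fourth line of Eq.~\eqref{eq:main} with
\begin{equation}
\label{eq:A}
A=\frac{V\,N_0^{-2\mu(z-1)}}{4(1-q)\sqrt{\pi\mu z}} .
\end{equation}

\subsection{Growth with self-size production}

Finally we take $p=1$, where $f_t=\Pi_t$ and the loss is entirely due to correlations. Pick two elements at time $t-1$, independently and uniformly. Let $T\le t-1$ be the time at which their ancestral lines separate, with $T=t-1$ if the same element is picked twice.

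Fix $u<t-1$ and put $n=N(u)$. The $n$ elements present at time $u$ define $n$ families, each consisting of that element and its descendants through later births. Let $M_j$ be the mean sum of the squared family sizes when the population is $j$. Then $M_n=n$ and $M_{j+1}=(1+2/j)M_j+1$, with the solution $M_j=2j(j+1)/(n+1)-j$. Dividing by $j^2$ at $j=N(t-1)$, we get
\begin{equation}
\Prob(T>u)=\frac2{n+1}-\frac{n-1}{(n+1)N(t-1)} .
\end{equation}
Thus $T$ has exponential tails uniformly in $t$, and $\langle T\rangle\to2\int_0^\infty du/[N(u)+1]$.

Given the genealogy, the two lines share their growth events up to time $T$ and grow independently afterwards. For $X'=(\hat f_{t-1}*\Pi_1)/\Pi_t-1$, this gives
\begin{equation}
\label{eq:pair}
1+\sum_k\Pi_t(k)\langle X'(k)^2\rangle
=\Big\langle\sum_{j,l}\frac{\Pi_T(j)\Pi_{t-T}(l)^2}{\Pi_t(j+l)}\Big\rangle
=\Big\langle\frac t{t-T}\Big\rangle .
\end{equation}
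In the last step we used $\Pi_T(j)\Pi_{t-T}(l)/\Pi_t(j+l)=\binom{j+l}{j}(T/t)^j(1-T/t)^l$, whose sum over $j$ is $t/(t-T)$.

The orthogonal projection of $X'$ on the function $k-\lambda t$, with respect to the weight $\Pi_t$, is
\begin{equation}
Y(k)=\bar\xi_{t-1}\,\frac{k-\lambda t}{\lambda t},\qquad \bar\xi_s=\sum_kk\,\xi_s(k).
\end{equation}
Since $\langle\bar\xi_{t-1}^2\rangle=\lambda\langle T\rangle$, Eq.~\eqref{eq:pair} yields
\begin{equation}
\sum_k\Pi_t(k)\langle Y(k)^2\rangle=\frac{\langle T\rangle}t,\qquad
\sum_k\Pi_t(k)\langle[X'(k)-Y(k)]^2\rangle=\Big\langle\frac{T^2}{t(t-T)}\Big\rangle=O(t^{-2}).
\end{equation}

We apply Eq.~\eqref{eq:quad} to $X=\hat f_t/\Pi_t-1$, with $\int(\cdot)=\sum_{k\le2\lambda t}\Pi_t(k)\langle\cdot\rangle$. The higher levels make exponentially small contributions to $\sum_k\Pi_t\langle Y^2\rangle$ and to $-\sum_k\Pi_t\ln\Pi_t$, and hence to $G(t,0)$. Equation~\eqref{eq:var} with $s=t$, $s_0=t-1$, and $a=0$, together with $\Pi^2\le\Pi$, bounds the variance of $(\hat f_t-\hat f_{t-1}*\Pi_1)(k)$ by $C[\Pi_t(k-1)+\Pi_t(k)]/N$. As $\Pi_t(k-1)\le2\Pi_t(k)$ in our range, we have $\int(X-X')^2\lesssim t/N$. Lastly, $\bar\xi_s$ is a martingale bounded in mean square, so $\bar\xi_s^2$ is uniformly integrable. The same holds for $(k-\lambda t)^2/(\lambda t)$ under $\Pi_t$, and therefore $\int\psi(Y)=o(1/t)$. Equation~\eqref{eq:quad} now gives $G(t,0)\sim\langle T\rangle/(2t)$.

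In the upper bound of Eq.~\eqref{eq:sandwich}, we use $G(t_i^-,t-t_i)\le G(t_i^-,0)$. This quantity is bounded, and all but a fraction $O(e^{-r\sqrt t})$ of the elements were born after time $t-\sqrt t$. Both sides of Eq.~\eqref{eq:sandwich} are thus asymptotic to $N\langle T\rangle/(2t)$, which proves the last line of Eq.~\eqref{eq:main} with
\begin{equation}
\label{eq:A1}
A_1=r\int_0^\infty\frac{du}{N(u)+1}.
\end{equation}
The amplitude is independent of the growth rate and of the growth factor. Its average over the birth times of a Yule process is $\sum_{n\ge1}1/[n(n+1)]=1$.

\section{Summary}

We have determined the information lost in passing from the configuration of a growing system to its size distribution, for every degree of inheritance. The results answer the question raised in Ref.~\cite{Goh2016} for the model with uniform size production, and extend the answer to elements correlated through common ancestry. Two conclusions may be drawn.

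First, the two sources of loss act on different scales. Heterogeneity costs a fixed amount $J$ per element whenever $p<1$, whereas the cost of correlations per element always vanishes at long times. For self-size production, however, it vanishes only as $1/\ln N$. Unlike the entropies themselves, both costs are the same in the continuous and discrete descriptions.

Second, the cost of correlations has a transition which the stationary size distribution does not reveal. That distribution depends only on $\lambda$ and $\beta$, while power-law growth of $\Delta_c$ sets in when the rate of inheriting births, $pr$, exceeds $(\sqrt{\lambda+\beta}-\sqrt\lambda)^2$. For $p_c<p<1/2$, Eq.~\eqref{eq:fourth} shows that all bounded observables still have fluctuations of order at most $N^{-1/2}$. The information resides instead in the rare, large elements at levels near $\lambda zt$. Little inheritance is needed when growth is faster than production: For the rates $(r,\lambda)=(0.01,0.2)$ used in Ref.~\cite{Goh2016}, Eq.~\eqref{eq:pc} gives $p_c\approx0.012$.

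For $0<p\le p_c$, we have obtained the exact order of $\Delta_c$ but not its amplitude. The amplitudes in this range, the crossovers near $p_c$ and near $p=1$, and the extension to random growth factors remain to be worked out.

\end{document}
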